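# Shape and growth law of the nucleus in tetragonal-orthorhombic ferroelastics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the growth of a nucleus in a proper tetragonal-orthorhombic (T-O) ferroelastic quenched below the stability limit of the T phase. All results are proved for the full nonlinear overdamped equations of elasticity. We first find the nucleus that grows from a weak localised seed, in two and three dimensions. It consists of two crossed, twinned arms whose strain profile we obtain in closed form. Its aspect ratio is fixed by a single combination of stiffnesses and viscosities for each direction in the arm. The flower seen in simulations of soft systems is a second limit, and we show that it has at least eight petals. We then treat generic seeds of any amplitude, for all times. The released energy grows exponentially, so the overdamped nucleus cannot expand at bounded speed.

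## I. Introduction

A T-O ferroelastic can lower its energy on cooling by stretching along either of two equivalent axes. The two variants fit together without stress only across $110$ and $\bar110$ planes. Because the strains derive from a displacement, a local distortion also forces distortions far away. Both facts shape the growing nucleus.

Curnoe and Jacobs [1] integrated the overdamped equations of the strain-only theory in two dimensions (2D), below the stability limit of the T phase. They found an X with twinned arms in stiff systems and a flower with eight or more domains in soft ones. The shape depended little on the seed, and more on the dilatational stiffness than on the shear stiffness. They expected sections of the 3D nucleus to look similar. They also suggested that the compact nucleus of time-dependent Ginzburg-Landau (TDGL) theory [2] differs from theirs because the dynamics differ.

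Lookman *et al.* [3] later rewrote the dynamics in terms of the order-parameter strain and showed that its overdamped limit has a nonlocal TDGL form. Critical droplets near the spinodal have been studied by saddle-point methods and by simulation [4]. Twinned nuclei have been treated with trial profiles [5], and static nuclei through energy bounds and explicit constructions [6]. To our knowledge, neither the shape nor the growth law of the T-O nucleus has been derived from the equations of motion.

We derive both, using several existing ideas. The anisotropic scaling near a soft acoustic direction is familiar from elastic critical phenomena [7]. Saturating a linear solution point by point goes back to Kawasaki, Yalabik and Gunton [8]. That step has been justified for the Allen-Cahn equation with random data [9]. Our control of the early stage is a bootstrap of the Guo-Strauss type [10]. Algebraic tails are known to accelerate fronts in scalar equations with positive kernels [11]. Those proofs use a comparison principle, which is unavailable here because the elastic kernel and the solution both change sign.

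Section II sets up the equations and finds their soft modes. Section III obtains the X in 2D and 3D (Theorem 1) and the flower (Theorem 2), and compares them with the simulations. Section IV proves exponential growth at late times (Theorem 3). Section V collects the results and states what remains open.

## II. Equations of motion

### A. Strain energy

The crystal fills $\mathbb R^d$, with $d=2$ or $3$. From the linear strain tensor $\eta=\operatorname{sym}\nabla u$ we form
$$
e_1=(\eta_{11}+\eta_{22})/\sqrt2,\qquad \phi=e_2=(\eta_{11}-\eta_{22})/\sqrt2,\qquad e_3=\eta_{12},
$$
and in 3D also $e_4=\eta_{23}$, $e_5=\eta_{13}$, $e_6=\eta_{33}$. We write $e$ for the whole strain and $e^\perp$ for the components other than $\phi$. The energy density is
$$
\mathcal F=\tfrac12Q(e)+f(\phi)+\tfrac12|\nabla\phi|^2,\qquad
f(\phi)=-\tfrac\lambda2\phi^2+\tfrac b4\phi^4+\tfrac c6\phi^6, \tag{1}
$$
$$
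Q(e)=\zeta_1e_1^2+\zeta_3e_3^2+\left[\zeta_4(e_4^2+e_5^2)+\zeta_6e_6^2+2\zeta_{16}e_1e_6\right].
$$
The bracket is absent in 2D.

We assume that $Q$ is positive definite in $e^\perp$, that $c>0$, and that $\lambda>0$. The sign of $b$ is arbitrary. In the notation of Ref. [1], $\lambda=-\tau$, and all the nuclei reported there have $\lambda>0$. The minima of $f$ are $\pm e_{20}$. We put $g(\phi)=b\phi^3+c\phi^5$.

### B. Time evolution

The Rayleigh dissipation density is $\frac12|\dot e|^2$, where
$$
|e|^2=\langle e,e\rangle=\phi^2+Q'(e).
$$
Here $Q'$ is $Q$ with viscosities $A_i'$ in place of the $\zeta_i$. In 2D we take $A_1'\ge0$ and $A_3'>0$. In 3D we take $Q'$ positive definite in $e^\perp$.

Compatibility means that the Fourier transform $\hat e(k)=\int e^{-ik\cdot x}e\,dx$ lies in
$$
V(n)=\{\operatorname{sym}(y\otimes n):y\in\mathbb C^d\},\qquad n=k/|k|.
$$
In 2D, with $\vartheta$ the polar angle of $k$, this reads
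$$
\hat e_1=\hat\phi\cos2\vartheta+\sqrt2\,\hat e_3\sin2\vartheta . \tag{2}
$$
Thus $|\cdot|$ is a norm on each $V(n)$, uniformly in $n$. Let $\mathcal H$ be the Hilbert space of real, compatible, square-integrable strains, with $\|e\|^2=\int|e|^2$. Ordinary $L^p$ norms are written $\|\cdot\|_p$, with measure $dk/(2\pi)^d$ in Fourier space.

Without inertia, the viscous and elastic forces balance. In weak form,
$$
\int\left[\langle\dot e,\tilde e\rangle+Q(e,\tilde e)+\nabla\phi\cdot\nabla\tilde\phi+f'(\phi)\tilde\phi\right]dx=0 \tag{3}
$$
for all $\tilde e\in\mathcal H$ with $\tilde\phi\in H^1$. In 2D these are the equations of Ref. [1].

Equation (3) is the gradient flow in $\mathcal H$ of $E=\int\mathcal F$. This functional is lower semicontinuous, and it becomes convex on adding a multiple of $\|e\|^2$. For such functionals, every initial state of finite energy has a unique global solution with $\dot e$ locally square integrable in time [12]. Moreover, the released energy is
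$$
W(t):=E(0)-E(t)=\int_0^t\|\dot e\|^2dt' .
$$

Below, $C$ denotes a positive constant that may change from line to line. Put $\Lambda=\lambda+b^2/4c$, so that $\phi f'(\phi)\ge-\Lambda\phi^2$. Taking $\tilde e=e$ in Eq. (3) gives the first of the bounds
$$
\|e(t)\|\le e^{\Lambda t}\|e(0)\|,\qquad \|e(t)\|^2\le2\|e(0)\|^2+2tW(t). \tag{4}
$$
The second is the Cauchy-Schwarz inequality. From $E(t)\le E(0)$ and $f\ge c\phi^6/12-C\phi^2$ we also get
$$
W+\|\phi\|_{H^1}^2+\|\phi\|_6^6+\|g(\phi)\|_1\le C(1+\|e\|^2). \tag{5}
$$

Define $p(n)\in V(n)$ by $\langle p,e\rangle=\phi$ for all $e\in V(n)$. Its $\phi$ component is $m=|p|^2\le1$. Let $J$ map scalar fields to strains by $\widehat{J\psi}=p\hat\psi$. Equation (3) becomes
$$
\dot e=(\lambda-H)e-Jg(\phi). \tag{6}
$$
Here $H(k)\ge0$ is the symmetric operator on $V(n)$ with quadratic form
$$
\langle e,He\rangle=k^2|\phi|^2+Q(e)+\lambda Q'(e). \tag{7}
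$$
The stiffnesses therefore enter through the combinations
$$
z_i=\zeta_i+\lambda A_i' .
$$

### C. Soft modes

Let $n_\pm=(\hat x_1\pm\hat x_2)/\sqrt2$, and let $\delta(n)$ be the distance from $n$ to the four directions $\pm n_+,\pm n_-$. For each sign we use coordinates $(r,\theta)\in\mathbb R\times\mathbb R^{d-1}$ defined by
$$
k=r\,(n_\pm+\theta_1n_\mp+\theta_2\hat x_3),\qquad dk=|r|^{d-1}dr\,d\theta .
$$
The term in $\theta_2$ is omitted in 2D. We call $(r,\theta)=0$ a *soft point* and put $\varrho=|(r,\theta)|$.

**Lemma 1.** Let $h(k)$ be the lowest eigenvalue of $H(k)$.

(a) The other eigenvalues are at least $\lambda$, and $h\ge C^{-1}\min(1,k^2+\delta^2)$.

(b) $1-m$ and $p^\perp$ are $O(\delta)$, and $|Hp|\le C(k^2+\delta)$.

(c) Near each soft point, $h$ and a real unit eigenvector $v$ are analytic in $(r,\theta)$, with $v=p+O(\varrho)$ and
$$
h=r^2+\sum_i\kappa_i\theta_i^2+O(\varrho^3),\qquad
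\kappa_1=\frac{4z_1z_3}{2z_1+z_3},\qquad \kappa_2=\frac{z_4}2 . \tag{8}
$$

*Proof.* (a) On the hyperplane $\phi=0$, the form (7) is at least $\lambda|e|^2$. The minimax principle gives the first claim.

The strain with $\phi=1$ and $e^\perp=0$ is $e^\circ=\sqrt2\operatorname{sym}(n_+\otimes n_-)$. Restricted as a bilinear form to the vectors normal to $n$, every $e\in V(n)$ vanishes. The same restriction of $e^\circ$ has size at least $\delta/C$. Hence $e^\perp$ has Euclidean length at least $\delta|\phi|/C$, and Eq. (7) gives the second claim.

(b) The vector $p$ is smooth in $n$ and equals $e^\circ$ when $\delta=0$. Now use Eq. (7).

(c) At a soft point, zero is a simple eigenvalue with eigenvector $e^\circ$. This gives analyticity. Near $n_+$, write nearby strains, up to a factor, as
$$
\sqrt2\operatorname{sym}\left[(n_-+y_1n_++y_2\hat x_3)\otimes(n_++\theta_1n_-+\theta_2\hat x_3)\right].
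$$
To first order, $e_1=y_1+\theta_1$, $e_3=(y_1-\theta_1)/\sqrt2$, $e_{4,5}=(y_2\mp\theta_2)/2$ and $e_6=0$. To second order, the Rayleigh quotient is therefore
$$
r^2+z_1(y_1+\theta_1)^2+\tfrac12z_3(y_1-\theta_1)^2+\tfrac12z_4(y_2^2+\theta_2^2).
$$
Minimising over $y$ gives Eq. (8). The case $n_-$ follows by symmetry. ∎

## III. T-O nucleus in two and three dimensions

### A. The X

We start from
$$
e(0)=\epsilon\,e^{\rm s},\qquad e^{\rm s}=\operatorname{sym}\nabla u_0+J\sigma , \tag{9}
$$
with $u_0$ and $\sigma$ smooth and compactly supported. The first term is a local displacement. The second is the strain left by an impulsive deviatoric stress.

The soft-mode amplitude $\chi_0=\langle v,\hat e^{\rm s}\rangle$ is analytic at the two soft points. We assume that it does not vanish identically near both. Let $j$ be the lowest total degree occurring in its two Taylor series, and let $P_\pm(r,\theta)$ be the terms of that degree. The two basic cases are:

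- **Stress pulse.** If $\Sigma=\int\sigma\ne0$, then $j=0$ and $P_\pm=\Sigma$.
- **Displacement.** If $\sigma=0$ and $U=\int u_0$ has a component in the $x_1x_2$ plane, then $j=1$ and $P_\pm=ir\,U\cdot n_\mp/\sqrt2$.

Define the incubation time $t_*\sim\lambda^{-1}\ln(1/\epsilon)$ as the large root of
$$
\epsilon e^{\lambda t_*}=t_*^{\alpha},\qquad \alpha=d-\tfrac12+\tfrac j2 . \tag{10}
$$
Define the real profiles $G_\pm$ by
$$
\hat G_\pm=t_*^\alpha P_\pm(r,\theta)\exp\Big[-t_*\Big(r^2+\sum_i\kappa_i\theta_i^2\Big)\Big]. \tag{11}
$$
Rescaling $r$ and $\theta$ by $t_*^{-1/2}$ shows that $G_\pm$ is a fixed function, independent of $\epsilon$, of the arm coordinates
$$
X=\frac{x\cdot n_\pm}{2\sqrt{t_*}},\qquad
Y_1=\frac{x\cdot n_\mp}{2\sqrt{\kappa_1}\,t_*},\qquad
Y_2=\frac{x_3}{2\sqrt{\kappa_2}\,t_*}. \tag{12}
$$
In these coordinates, $G_\pm$ and all its derivatives are bounded and square integrable. The volume scale of an arm is $\Omega=t_*^{d-1/2}$.

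Finally, let $\Phi$ solve $\lambda y\Phi'(y)=-f'(\Phi)$ with $\Phi(0)=0$ and $\Phi'(0)=1$. Separating variables gives
$$
y=\Phi\Big(1-\frac{\Phi^2}{e_{20}^2}\Big)^{-\nu/2}\Big(1+\frac{ce_{20}^2\Phi^2}{\lambda}\Big)^{-(1-\nu)/2},
\qquad \nu=\frac{\lambda}{\lambda+ce_{20}^4}. \tag{13}
$$
Thus $\Phi$ is smooth and odd, and it increases from $-e_{20}$ to $e_{20}$.

**Theorem 1.** Fix the material parameters and the seed $e^{\rm s}$. There is a constant $C$ such that, for all small $\epsilon$ and all $s\ge0$,
$$
\big\|\phi(t_*+s)-\Phi(e^{\lambda s}G_+)-\Phi(e^{\lambda s}G_-)\big\|_2+\|e^\perp(t_*+s)\|_2
\le Ce^{Cs}\,t_*^{-1/4}\,\Omega^{1/2}. \tag{14}
$$

Each arm with $P_\pm\neq0$ has norm at least a constant times $\Omega^{1/2}$. The relative error therefore tends to zero uniformly for $0\le s\le(8C)^{-1}\ln t_*$. During this interval the strain saturates and the nucleus expands by an unbounded factor.

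*Proof.* Put $t=t_*+s$ and $a=e^{\lambda s}$, now allowing $s<0$. All constants are independent of $\epsilon$.

*Step 1: the early stage.* The norm
$$
[F]=\|\hat F\|_1+\Omega^{-1/2}\|F\|_2
$$
is submultiplicative and dominates $\|F\|_\infty$. For strains we compute it with $|\cdot|$.

Let $\ell(t)=\epsilon e^{(\lambda-H)t}e^{\rm s}$ be the linear solution. Near the soft points, Lemma 1 gives
$$
|\hat\ell|\le C\epsilon e^{\lambda t}\big(\varrho^je^{-t\varrho^2/C}+e^{-\lambda t}\big).
$$
Elsewhere $|\hat\ell|\le\epsilon e^{(\lambda-1/C)t}|\hat e^{\rm s}|$. Integration yields, for $t\le t_*$,
$$
[\ell(t)]\le\beta(t):=C_0\,\epsilon e^{\lambda t}(t+3\alpha/\lambda)^{-\alpha}.
$$
Since $\dot\beta\ge\frac23\lambda\beta$, we have $\int_0^te^{\lambda(t-t')}\beta(t')^3dt'\le\beta(t)^3/\lambda$. Hence the map
$$
e\mapsto\ell(t)-\int_0^te^{(\lambda-H)(t-t')}Jg(\phi(t'))\,dt' \tag{15}
$$
is a contraction of the set $\{[e(t)]\le2\beta(t)\}$ in the norm $\sup_t[e]/\beta$, as long as $\beta$ stays below a small constant. At the fixed point $g(\phi)$ is bounded in $L^2$. The fixed point therefore solves Eq. (3), and by uniqueness it is our solution.

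For $-t_*/2\le s\le0$ we have $\beta\le Ca$. So there is a fixed $s_0>0$ with
$$
\|\phi\|_\infty\le Ca,\qquad \|e-\ell\|\le Ca^3\Omega^{1/2}\qquad(-t_*/2\le s\le-s_0). \tag{16}
$$

*Step 2: the saturated profile.* Let $\psi_\pm=\Phi(aG_\pm)$ and $\psi=\psi_++\psi_-$. By the definition of $\Phi$,
$$
\dot\psi_\pm=\lambda\psi_\pm-g(\psi_\pm).
$$
Write $\lesssim$ for inequality up to a factor $C(1+a)^C$. We claim that
$$
\|\hat\psi\|_1\lesssim a, \tag{17a}
$$
$$
\|(k^2+\delta)\hat\psi\|_2\lesssim\big(at_*^{-1/2}+a^3t_*^{-1/4}\big)\Omega^{1/2}, \tag{17b}
$$
$$
\|g(\psi)-g(\psi_+)-g(\psi_-)\|_2\lesssim a^3t_*^{-1/4}\Omega^{1/2}. \tag{17c}
$$

By the differential equation, each $y^l\Phi^{(l)}(y)$ is a polynomial in $\Phi$. Hence $\Phi(y)=y+y^3\Psi(y)$, where $\Psi$ and all its derivatives are bounded. The linear part $aG_\pm$ obeys (17a) and (17b) by Eq. (11), since $\delta\le C|\theta|$.

In arm coordinates, the remainder $a^3G_\pm^3\Psi(aG_\pm)$ and its derivatives up to sixth order have $L^1$ norms $\lesssim a^3$. Its transform in those coordinates is thus $\lesssim a^3(1+|K|)^{-6}$, where $K=(K_X,K_Y)$ is the conjugate wavevector. This proves (17a). Next,
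$$
k^2\le C|K|^2/t_*,\qquad \delta\le C\min\big(1,\;t_*^{-1/2}|K_Y|/|K_X|\big).
$$
The identity $\int\min(1,A/|K_X|)^2dK_X=4A$ then gives (17b).

For (17c), the function inside the norm is bounded pointwise by a quantity $\lesssim a^3|G_+G_-|$. Bound $|G_+|$ by its supremum over its $Y$ coordinates, and $|G_-|$ by its supremum over its $Y_1$ coordinate. By Sobolev's inequality, these suprema are square integrable in the remaining coordinates. The two $X$ axes are orthogonal, so
$$
\|G_+G_-\|_2^2\le Ct_*^{d-1}=Ct_*^{-1/2}\Omega .
$$

*Step 3: matching.* Put $\Delta=e-J\psi$, and consider $s=s_1:=-\lambda^{-1}\ln t_*$, where $a=1/t_*$. Near a soft point, $\hat\ell$ equals $at_*^\alpha\chi_0e^{-ht}v$ up to an exponentially small term. There
$$
\chi_0=P_\pm+O(\varrho^{j+1}),\qquad v=p+O(\varrho),
$$
$$
ht=t_*\Big(r^2+\sum_i\kappa_i\theta_i^2\Big)+O(t_*\varrho^3+|s_1|\varrho^2).
$$
All these errors are weighted by $e^{-t_*\varrho^2/C}$, so each power of $\varrho$ contributes $t_*^{-1/2}$. Away from the soft points, both $\hat\ell$ and $\hat G_\pm$ are exponentially small in $L^2$. The cubic remainder in $\psi$ has norm at most $Ca^3\Omega^{1/2}$. Together with Eq. (16), this gives
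$$
\|\Delta\|/a\le Ct_*^{-1/2}\Omega^{1/2}\qquad\text{at }s=s_1. \tag{18}
$$

*Step 4: the nonlinear stage.* The $\phi$ component $\bar\phi$ of $J\psi$ has transform $m\hat\psi$, so $\|\bar\phi\|_\infty\lesssim a$. Equation (6) gives
$$
\dot\Delta=(\lambda-H)\Delta-J[g(\phi)-g(\bar\phi)]-\mathcal E,
$$
$$
\mathcal E=HJ\psi+J[g(\bar\phi)-g(\psi_+)-g(\psi_-)].
$$
Lemma 1(b) and Eqs. (17) show that
$$
\|\mathcal E\|\lesssim\big(at_*^{-1/2}+a^3t_*^{-1/4}\big)\Omega^{1/2}.
$$
We also have
$$
-\int(\phi-\bar\phi)\,[g(\phi)-g(\bar\phi)]\le L(s)\|\Delta\|^2 .
$$
Here $L\le C$ at all times, because $g'$ is bounded below. For $s_1\le s\le-s_0$, Eq. (16) improves this to $L\le Ca^2$. Since $H\ge0$,
$$
\frac d{ds}\frac{\|\Delta\|}a\le L\,\frac{\|\Delta\|}a+\frac{\|\mathcal E\|}a .
$$
For $s\ge0$ we have $\int_{s_1}^sL\le C(1+s)$. Gronwall's inequality and Eq. (18) then give
$$
\|\Delta\|\le Ce^{Cs}\big(t_*^{-1/2}\ln t_*+t_*^{-1/4}\big)\Omega^{1/2}.
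$$
By Lemma 1(b) and Eq. (17b), $\bar\phi-\psi$ and $(J\psi)^\perp$ obey the same bound. ∎

### B. Structure of the arms

In both basic cases $P_\pm$ is a multiple of $(ir)^j$. The $\theta$ integral in the inverse transform of Eq. (11) is then Gaussian, and
$$
G_\pm\propto w^{-d-j}F_d^{(j)}(X/w),\qquad w=\sqrt{1+|Y|^2}, \tag{19}
$$
where $F_d(\xi)=\int|r|^{d-1}e^{-r^2+2ir\xi}dr$. In terms of Dawson's function $D(\xi)=e^{-\xi^2}\int_0^\xi e^{y^2}dy$,
$$
F_2=D'(\xi),\qquad F_3=\tfrac12\sqrt\pi\,(1-2\xi^2)e^{-\xi^2}. \tag{20}
$$
The twin walls of the profile lie at the zeros of $F_d^{(j)}$:

| Seed | Walls $X/w$ in 2D | Walls $X/w$ in 3D | Domains across an arm |
|---|---|---|---|
| Pulse, $j=0$ | $\pm0.924$ | $\pm\sqrt{1/2}$ | 3 |
| Displacement, $j=1$ | $0,\ \pm1.502$ | $0,\ \pm\sqrt{3/2}$ | 4 |

The 2D values are the tabulated maximum and inflection point of $D$ [13]. There are no other zeros. Since $D'=1-2\xi D$, we have $D''=-2D<0$ at any positive zero of $D'$, so there is only one. Next, $D''=(4\xi^2-2)D-2\xi$ is negative on $(0,1/\sqrt2]$. Beyond that interval it has the sign of $e^{\xi^2}[D-\xi/(2\xi^2-1)]$, whose derivative $2e^{\xi^2}/(2\xi^2-1)^2$ is positive.

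Equations (14) and (19) give the following picture, in the mean-square sense of Theorem 1.

- **Shape.** In 2D the nucleus is an X with hyperbolic walls. The aspect ratio of its arms is of order $\sqrt{\kappa_1t_*}$. Any positive stiffnesses give an X if the seed is weak enough, at every temperature below the stability limit.
- **Dependence on the seed.** Only $j$ and $P_\pm$ matter. For a displacement exactly along a diagonal, one arm is absent at this order.
- **Growth.** The region where $|\Phi(e^{\lambda s}G_\pm)|>e_{20}/2$ reaches $w\propto e^{\lambda s/(d+j)}$. The arms lengthen exponentially.
- **Three dimensions.** The nucleus is a pair of crossed twinned plates. A section at constant $x_3$ has the same number of walls per arm as in 2D, which confirms the expectation of Ref. [1]. The profile across an arm, however, has Gaussian tails in 3D and algebraic tails in 2D.

The proof also covers the nonlocal TDGL equation in 2D. That equation is Eq. (6) for the scalar $\phi$, with $J=1$ and
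$$
H=k^2+\frac{\zeta_1\zeta_3\cos^22\vartheta}{\zeta_3+2\zeta_1\sin^22\vartheta}.
$$
Lemma 1 holds for it by inspection, with $\zeta_i$ in place of $z_i$. Below the stability limit, weak seeds therefore give the same X in both dynamics, with different values of $\kappa_1$. The compact nucleus of Ref. [2] was obtained above that limit.

### C. The flower

A flower results if $\kappa_1t_*$ stays finite. Take $d=2$ and $A_1'=0$, as in the nucleation runs of Ref. [1]. Fix $\gamma>0$ and set $\zeta_1=\gamma/t_*$, so that $\kappa_1t_*\to4\gamma$. The other parameters are held fixed.

Now $m=1$, so the $\phi$ component of the seed has compact support. Let $P(ik)\ne0$ be the leading Taylor term of its transform, and let $j$ be the degree of $P$. We assume $\hat e_3^{\rm s}=O(|k|^j)$, which is automatic for $j\le1$. Define $t_*$ by Eq. (10), now with $\alpha=1+j/2$, and put
$$
\hat G=t_*^\alpha P(ik)\exp\left(-t_*k^2-\gamma\cos^22\vartheta\right).
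$$
Then $G$ is a fixed function of $Z=x/\sqrt{t_*}$. Let $\varphi$ be the polar angle of $Z$, and define
$$
\Gamma(Z)=\frac{4e^{-\gamma/2}}{\pi|Z|^2}\sum_{l\ge1}(-1)^l\,l\,I_l(\gamma/2)\cos4l\varphi , \tag{21}
$$
where $I_l$ is the modified Bessel function.

**Theorem 2.**

(a) With $\Omega=t_*$, for small $\epsilon$ and all $s\ge0$,
$$
\|\phi(t_*+s)-\Phi(e^{\lambda s}G)\|_2\le Ce^{Cs}t_*^{-1/2}\Omega^{1/2}.
$$

(b) As $s\to\infty$, the profile $\Phi(e^{\lambda s}G)$ evaluated at $e^{\lambda s/(2+j)}Z$ tends to $\Phi\big(P(\partial)\Gamma(Z)\big)$ for every $Z\neq0$. The domains of this limit are angular sectors, which we call petals.

(c) There are always at least eight petals, and at least ten if $j=1$. For small $\gamma$ there are exactly eight if $j=0$ and exactly ten if $j=1$.

*Proof.* (a) Use the orthonormal coordinates $(\phi,\sqrt{A_3'}\,e_3)$ on $V(n)$. Then $p=(1,0)$. By Eq. (2), $H$ is $\operatorname{diag}(k^2,z_3/A_3')$ plus $\zeta_1$ times a bounded nonnegative matrix whose first diagonal entry is $\cos^22\vartheta$. Hence, uniformly for small $\zeta_1$,
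$$
h\ge C^{-1}\min(1,k^2),\qquad |Hp|\le C(k^2+\zeta_1).
$$
For small $k$,
$$
h=k^2+\zeta_1\cos^22\vartheta+O(\zeta_1^2),\qquad v=p+O(\zeta_1).
$$

Steps 1 and 3 above now apply with $\varrho=|k|$ and give Eqs. (16) and (18). The extra errors from $\zeta_1$ are of relative size $O(t_*^{-1}\ln t_*)$. There is a single profile $\psi=\Phi(aG)$, which obeys (17a) as before, and $\bar\phi=\psi$. Thus $\mathcal E=HJ\psi$ has norm $\lesssim at_*^{-1}\Omega^{1/2}$. Step 4 gives the claim.

(b) We have
$$
e^{-\gamma\cos^22\vartheta}=e^{-\gamma/2}\Big[I_0(\gamma/2)+2\sum_{l\ge1}(-1)^lI_l(\gamma/2)\cos4l\vartheta\Big].
$$
Away from the origin, the inverse transform of $\cos4l\vartheta$ is $2l\cos(4l\varphi)/\pi|Z|^2$. So $G$ is the convolution of a normalised Gaussian with a homogeneous distribution that equals $P(\partial)\Gamma$ away from the origin. It follows that $G=P(\partial)\Gamma+O(|Z|^{-3-j})$ at large $|Z|$. The leading term is homogeneous of degree $-2-j$, which gives (b).

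(c) We count the sign changes of the angular part of $P(\partial)\Gamma$, which is analytic. It is not identically zero, for otherwise $P(ik)e^{-\gamma\cos^22\vartheta}$ would be a polynomial. The Sturm-Hurwitz theorem [14] states that a nonzero continuous periodic function with no harmonics below order $M$ changes sign at least $2M$ times per period.

For $j=0$, Eq. (21) gives $M=4$.

For $j\ge2$, expand $P(ik)e^{-\gamma\cos^22\vartheta}$ in terms $|k|^je^{il\vartheta}$, where $l\equiv j\pmod 2$. The terms with $|l|\le j$ are polynomials and contribute only at the origin. Hence $M\ge j+2\ge4$.

For $j=1$, $P(\partial)$ is a directional derivative. The function $\Gamma$ is even and has at least eight nodal rays. A line in the given direction that misses the origin crosses at least three of them, and $\Gamma\to0$ at both of its ends. The derivative therefore changes sign at least four times along the line, and so at least eight times around a circle. A function that is odd under $Z\to-Z$ has a number of sign changes congruent to 2 modulo 4. There are thus at least ten.

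As $\gamma\to0$, the term $l=1$ dominates Eq. (21) together with all derivatives. For $j=0$ it has eight simple zeros. For $j=1$, differentiation in the direction $\varphi_0$ gives the angular factor
$$
\cos(3\varphi+\varphi_0)-3\cos(5\varphi-\varphi_0).
$$
This alternates in sign at the ten extrema of its second term. Being of degree five, it has exactly ten zeros, all simple. Simple zeros persist for small $\gamma$. ∎

### D. Comparison with the simulations

Theorem 2(c) accounts for the eight or more domains found in every soft system of Ref. [1].

Figure 1 of that paper has $\lambda=50$, $A_1'=0$, $A_3'=2$ and $t=0.18$. Equation (8) gives:

| $(\zeta_1,\zeta_3)$ | $\kappa_1$ | $\sqrt{\kappa_1t}$ | Reported shape |
|---|---|---|---|
| $(1,1)$ | 3.9 | 0.84 | flower |
| $(1,1000)$ | 4.0 | 0.85 | flower |
| $(1000,1)$ | 192 | 5.9 | X |
| $(1000,1000)$ | 1419 | 16 | X |

These runs have finite $t_*$, so the agreement is only a consistency check. It does suggest why $\zeta_1$ appeared to matter more than $\zeta_3$. The viscosities add 100 to $z_3$ and nothing to $z_1$. With the static stiffnesses alone, the third system would have $\kappa_1\approx2$ and would count as soft.

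## IV. Growth at late times

We now remove the restrictions to weak seeds and to a finite time interval. Take $\epsilon=1$ in Eq. (9), with $u_0$ and $\sigma$ of any size, and define
$$
N(t)=\int g(\phi(x,t))\,dx .
$$
This function is continuous, because $\phi$ is continuous in $L^2$ and locally bounded in time in $L^6$.

**Theorem 3.** Let $d=2$ or $3$, and suppose that $\Sigma\ne0$ or $N(0)\ne0$. Then
$$
\liminf_{t\to\infty}\frac{\ln W(t)}t>0,\qquad
\lambda\le\limsup_{t\to\infty}\frac{\ln W(t)}t\le2\lambda+\frac{b^2}{2c}.
$$

Since $\mathcal F\ge f(e_{20})$, any region that accounts for half of the negative energy $E(t)$ has volume at least $|E(t)|/2|f(e_{20})|$. That volume grows exponentially. The lower rate $\lambda$ equals the rate of volume growth found for a pulse in Section III B. In the units of Ref. [1], the upper rate is $2\lambda+8/3$.

The proof uses the fact that the growth rate at $k\to0$ depends on the direction of $k$, whereas the nonlinear forcing $\hat g$ does not. We first need a bound on how fast $\hat g$ approaches its limit.

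**Lemma 2.** For $|q|\le1$, we have $|\hat g(q,t)-N(t)|\le Ce^{Ct}|q|^{1/8}$.

*Proof.* By Eqs. (4) and (5) and the integral form (15) of the equation, the quantities $\|e\|$, $\|\phi\|_{H^1}$, $W$ and $\|\hat e\|_\infty$ are at most $Ce^{Ct}$.

Put $\omega(x)=|e^{iq\cdot x}-1|^2$. Let $\Pi$ be the multiplier that projects orthogonally, in the Euclidean sense, onto $V(n)$. The field $\rho=\Pi(\omega e)-\omega e$ has transform
$$
\hat\rho(k)=-\sum_\pm[\Pi(k)-\Pi(k\pm q)]\,\hat e(k\pm q).
$$
The bracket is bounded by $C\min(1,|q|/|k|)$. Hence $\|\nabla\rho\|_2\le C|q|\,\|e\|$. Splitting the integral at $|k|=|q|^{1/2}$ also gives
$$
\|\rho\|_2\le C|q|^{1/2}(\|\hat e\|_\infty+\|e\|).
$$

Insert the compatible field $\tilde e=\omega e+\rho$ in Eq. (3). Using $|\nabla\omega|\le2|q|$, $Q\ge0$ and $H^1\subset L^6$, we obtain
$$
\frac d{dt}\int\omega|e|^2\le2\Lambda\int\omega|e|^2+Ce^{Ct}|q|^{1/2}(1+\|\dot e\|).
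$$
Initially $\int\omega|e|^2\le C|q|$. This follows from Plancherel's theorem, because $\hat e^{\rm s}$ and $|k|\nabla\hat e^{\rm s}$ are bounded and rapidly decreasing. Gronwall's inequality gives $\int\omega\phi^2\le Ce^{Ct}|q|^{1/2}$. Finally, by Hölder's inequality,
$$
|\hat g(q)-N|\le\int\omega^{1/2}|g|\le C\Big(\int\omega\phi^2\Big)^{1/4}\Big(\int(\phi^2+\phi^6)\Big)^{3/4}.
$$
This proves the lemma. ∎

*Proof of Theorem 3.* The upper bound follows from Eqs. (4) and (5).

For the lower bounds, work in a neighbourhood of one soft point on which $z(k):=\lambda-h(k)\ge\lambda/2$ and $\langle v,p\rangle\ge1/2$. By Eq. (6), the amplitude $\chi=\langle v,\hat e\rangle$ satisfies
$$
e^{-z(k)t}\chi(k,t)=\chi_0(k)-\langle v,p\rangle\int_0^te^{-z(k)t'}\hat g(k,t')\,dt' . \tag{22}
$$
The right side is continuous in $(r,\theta)$. At $r=0$ it equals $\langle v,p\rangle\,\mathcal N_t(z)$, where
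$$
\mathcal N_t(z)=\Sigma-\int_0^te^{-zt'}N(t')\,dt' .
$$
By Eq. (8), the values of $z$ at $r=0$ fill an interval ending at $\lambda$.

*The bound on the upper limit.* Suppose that $\limsup t^{-1}\ln W<\mu$ for some $\mu\in(0,\lambda)$. By Eqs. (4) and (5),
$$
\|e\|^2+\|g\|_1\le Ce^{\mu t}.
$$
Where $z(k)>\mu$, the left side of Eq. (22) then tends to zero in $L^2$. The right side converges locally uniformly to a continuous function of $(r,\theta)$, which must therefore vanish.

Setting $r=0$ shows that $\mathcal N_\infty$ vanishes on an interval. It is analytic for $\operatorname{Re}z>\mu$, so it vanishes throughout that half-plane. Letting $z\to+\infty$ gives $\Sigma=0$. Then $0=z\mathcal N_\infty(z)\to-N(0)$, contrary to the hypothesis.

*The bound on the lower limit.* Fix $t\ge1$ and put $B=2+\sup_{t'\le t}\|e(t')\|^2$. The constants below do not depend on $t$.

By Eq. (5), $|\mathcal N_t|$ and $|\mathcal N_t'|$ are at most $CB$ for $\operatorname{Re}z\ge\lambda/4$. Since $|N(t')|\le Ce^{Ct'}$, we have
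$$
\mathcal N_t(z)=\Sigma-N(0)/z+o(1/z)\qquad(z\to+\infty),
$$
uniformly in $t\geq1$. So there is a fixed $z_0>\lambda$ with $|\mathcal N_t(z_0)|\ge1/C$.

Let $I\subset[\lambda/2,\lambda]$ be the interval of values of $z$ for $r=0$ and $\theta$ in a small closed ball. Apply the two-constants theorem [15] in the half-plane $\operatorname{Re}z>\lambda/4$ slit along $I$. It gives
$$
|\mathcal N_t(z_0)|\le\big(\max_I|\mathcal N_t|\big)^{\varpi}(CB)^{1-\varpi},
$$
where $\varpi\in(0,1)$ is the harmonic measure of the slit at $z_0$. Hence there is a constant $M$ and a point $\theta_t$ in the ball with
$$
|\mathcal N_t(z(0,\theta_t))|\ge B^{-M}.
$$

For $t'\le t$, the difference $|\hat g(k,t')-N(t')|$ is bounded both by $CB$ and by Lemma 2. Take a geometric mean of these bounds, with a small weight on the second. The difference is then at most $CBe^{\lambda t'/4}|k|^{\varsigma}$ for a fixed $\varsigma\in(0,1)$. Equation (22) becomes
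$$
e^{-z(k)t}\chi(k,t)=\langle v,p\rangle\,\mathcal N_t(z(k))+O(B|r|^\varsigma).
$$

For a sufficiently large constant $M'$, it follows that $|\chi|\ge\frac18B^{-M}e^{\lambda t/2}$ whenever $|r|$ and $|\theta-\theta_t|$ are at most $B^{-M'}$. This set has volume at least $B^{-(2d-1)M'}/C$ in $k$ space. Plancherel's theorem gives
$$
B\ge\|e(t)\|^2\ge C^{-1}B^{-2M-(2d-1)M'}e^{\lambda t}.
$$
Thus $B\ge C^{-1}e^{t/C}$. Since $W$ is nondecreasing, Eq. (4) gives $B\le C(1+tW(t))$, which completes the proof. ∎

## V. Summary

The X and the flower, previously known from 2D simulations at a few parameter values, follow from the nonlinear equations of motion. A weak seed produces the crossed twinned arms of Eqs. (13), (14) and (19). This holds for all the stiffnesses and viscosities allowed in Section II, in both 2D and 3D. In 2D the combination $\kappa_1t_*$ separates the X from the flower, and the flower has at least eight petals. For generic seeds of any strength, the released energy grows exponentially at all late times.

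The results have limits. The shape theorems are asymptotic in $t_*$, which grows only logarithmically as the seed weakens. They control a time of order $\ln t_*$ after saturation. Theorem 3 brackets the late-time rate without determining it. It also excludes seeds whose strain is exactly odd under inversion, such as an ideal point displacement, although Theorems 1 and 2 cover smooth seeds of that kind. We have not treated the metastable range $\lambda<0$.

Exponential growth is a property of the overdamped equations in an infinite crystal. In a real material it must end before the arms approach the speed of sound. The natural next problem is to restore inertia and find how the arms cross over to a finite speed.
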